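\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{Restricted Online Ramsey Game for a Triangle versus a Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two players, Builder and Painter, play on $N \geq r(3,n)$ vertices. In every round Builder draws a new edge and Painter colours it red or blue. The game ends when a red triangle or a blue $K_n$ appears. Write $\tilde r(3,n;N)$ for its length when Builder tries to make it short and Painter tries to make it long.

With unlimited vertices, the game lasts $n^{3+o(1)}$ rounds. Conlon, Fox, Grinshpun and He conjectured that online Ramsey games for cliques become substantially longer as the number of vertices comes down to the Ramsey number. Gonzalez, He and Zheng asked whether they ever become longer at all. We answer this question, and prove the conjecture for a triangle versus a clique. For every $C>1$ there is $\delta>0$ such that, for large $n$,
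$$ n^{3+\delta} \leq \tilde r\big(3,n;\lfloor Cn^2/\log n\rfloor\big) \leq n^{3+1/C+o(1)}. $$
Consequently, $\tilde r(3,n;N)=n^{3+o(1)}$ if and only if $N/r(3,n) \to \infty$.
\end{abstract}

\maketitle

\section{Introduction}

The Ramsey number $r(m,n)$ is the least $N$ for which every red-blue colouring of the edges of $K_N$ contains a red $K_m$ or a blue $K_n$. It tells us how many vertices guarantee such a clique, but not how much of the colouring must be inspected to find one. The survey of Conlon, Fox and Sudakov \cite{CFS} covers both questions.

The second question is measured by the \textit{online Ramsey game} of Beck \cite{Beck} and of Kurek and Ruci\'nski \cite{KR}. It starts with infinitely many isolated vertices. In every round Builder draws a new edge, and Painter immediately colours it red or blue. The \textit{online Ramsey number} $\tilde r(m,n)$ is the least number of rounds in which Builder can force a red $K_m$ or a blue $K_n$.

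Conlon \cite{Conlon} showed that $\tilde r(n,n)$ is exponentially smaller than $\binom{r(n,n)}{2}$ for infinitely many $n$. Conlon, Fox, Grinshpun and He \cite{CFGH} improved the lower bound on $\tilde r(n,n)$ exponentially, and Roy Choudhury and Rao \cite{RR} recently raised it to $2^{2n/3}$, up to a polynomial factor. Guo and Warnke \cite{GW} gave lower bounds with an arbitrary fixed graph in the role of $K_m$.

The triangle is the best understood case. By the work of Ajtai, Koml\'os and Szemer\'edi \cite{AKS}, Shearer \cite{Shearer} and Kim \cite{Kim},
\begin{equation}\label{ramsey}
\Omega\Big(\frac{n^2}{\log n}\Big) \leq r(3,n) \leq (1+o(1))\frac{n^2}{\log n},
\end{equation}
where all our logarithms are natural. The online number is known almost as precisely.

\begin{thm}[\cite{CFGH}]\label{known}
We have $\Omega(n^3/\log^2 n) \leq \tilde r(3,n) \leq O(n^3)$.
\end{thm}

The fast strategies for Builder use more vertices than the Ramsey number. This leads to the \textit{restricted online Ramsey number} $\tilde r(m,n;N)$, defined by the same game played on only $N \geq r(m,n)$ vertices. It is non-increasing in $N$ and equals $\tilde r(m,n)$ for large $N$. Conlon, Fox, Grinshpun and He \cite{CFGH} conjectured that it increases substantially as $N$ comes down to $r(m,n)$.

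Gonzalez, He and Zheng \cite{GHZ} proved that $\tilde r(n,n;N) \leq \binom N2-\Omega(N \log N)$ for $N=r(n,n)$. They also pointed out that it was not known whether $\tilde r(m,n;N)>\tilde r(m,n)$ ever holds. Briggs and Cox \cite{BC} and Dvo\v r\'ak \cite{Dmatch} studied the restricted game for sparse targets such as matchings. For a triangle versus a clique, we are not aware of any earlier lower bound beyond the one inherited from Theorem \ref{known}.

We show that restricting the board costs Builder a polynomial factor. A short argument gives an accompanying upper bound.

\begin{thm}\label{main}
For every $C>1$ there is $\delta=\delta(C)>0$ such that the following hold for all large $n$ and all $N \geq r(3,n)$.
\begin{itemize}
\item If $N \leq Cn^2/\log n$, then $\tilde r(3,n;N) \geq n^{3+\delta}$.
\item If $N \geq \lfloor Cn^2/\log n \rfloor$, then $\tilde r(3,n;N) \leq n^{3+1/C+o(1)}$.
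\end{itemize}
\end{thm}

Together with \eqref{ramsey} and Theorem \ref{known}, this immediately gives the following. It answers the question of Gonzalez, He and Zheng, and proves the conjecture of Conlon, Fox, Grinshpun and He for $m=3$.

\begin{cor}
There is an absolute constant $c>0$ such that, for large $n$,
$$\tilde r\big(3,n;r(3,n)\big) \geq n^{c}\, \tilde r(3,n).$$
Moreover, a sequence $N=N(n) \geq r(3,n)$ satisfies $\tilde r(3,n;N)=n^{3+o(1)}$ if and only if $N/r(3,n) \to \infty$.
\end{cor}

The lower bound takes up nearly all of the paper. Painter colours randomly, except that she never completes a red triangle, as in the argument of Erd\H{o}s \cite{Erdos} and its online versions \cite{CFGH,GW}. As in those online versions, vertices of high degree receive special treatment. In several union bounds we name vertices by their position in an order of appearance, so that an edge is known to matter before it is coloured. This device appears in \cite{CFGH,GW}, and in the work of Dvo\v r\'ak \cite{Dfactor} on Waiter-Client games.

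The difficulty is that Painter cannot allow a red degree of $n$. At a vertex which Builder joins to the whole board, her red density is therefore below $n/N$, and a greedy Builder beats this density easily. She would like to use more red on the vertices that extend the blue clique he is growing. But she does not know that clique, and the extensions of all the possible ones can cover the board. Our main step shows that the possible cliques can be approximated by a very short list of sets, short enough for her to defend against all of them at once.

Section \ref{secbasic} describes the random strategy and its basic properties. Section \ref{seclower} constructs the list and proves the lower bound in Theorem \ref{main}. The upper bound is proved in Section \ref{secupper}, and Section \ref{secconc} discusses what remains open.

\section{A random strategy for Painter}\label{secbasic}

Here we describe Painter's strategy, apart from one rule which is postponed to the next section. We then show that any blue $K_n$ built against it has a large part in which almost every pair had a chance to become red.

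Fix $C>1$. Throughout, $\delta>0$ is a sufficiently small constant depending only on $C$, and $n$ is sufficiently large in terms of both. Set
$$L=\log n, \quad N=\Big\lfloor \frac{Cn^2}{L} \Big\rfloor, \quad p=\frac{n}{5N}, \quad q=\frac{L^2}{n}, \quad D=\lceil n^{2-\delta} \rceil, \quad h=\lfloor 3n^{1+2\delta} \rfloor .$$
Note that $N<n^2$, $h \leq D$, $p \leq q$ and $\frac{L}{5C} \leq pn \leq L$.

Extra vertices only help Builder, so it is enough to play on exactly $N$ vertices. Fix a deterministic strategy for Builder. We will show that a random Painter survives $\lfloor n^{3+\delta} \rfloor$ rounds against it with positive probability.

Painter keeps a partial colouring of $K_N$, which may run ahead of the game. When Builder draws a pair that already has a colour, she reports that colour. Otherwise she colours the pair on the spot. She also does two other things.

\begin{itemize}
\item Once Builder has drawn $D$ edges at a vertex, she \textit{promotes} it. This means that she colours all its uncoloured pairs, one at a time. Promotions are carried out one after another.
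\item Just after a promotion, she may \textit{mark} some vertices. Marks are permanent. For now, the marking rule can be any rule that depends only on the past and marks at most $D$ vertices in total.
\end{itemize}

A pair $uv$ receives its colour as follows.

\begin{itemize}
\item If $u$ and $v$ already have a common red neighbour, the pair is \textit{blocked} and is coloured blue.
\item Otherwise, if $u$ is being promoted and $v$ is unmarked, the pair is a \textit{sparse trial from $u$ to $v$}. It is coloured red with probability $p$.
\item Any other pair is a \textit{dense trial}. It is coloured red with probability $q$.
\end{itemize}

Each trial uses a fresh uniform random number from $[0,1]$. It \textit{succeeds}, giving a sparse or dense red edge, if the number is at most $p$ or $q$ respectively. No red triangle is ever created.

The process stops after $\lfloor n^{3+\delta} \rfloor$ rounds, or when Builder completes a blue $K_n$. In the latter case, for the sake of the analysis, Painter goes on to promote the unpromoted vertices of this clique, still following all her rules. The number of promotions is at most $2n^{3+\delta}/D+n \leq h$.

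Let $x_1,x_2,\dots$ be the promoted vertices in order, and let $X_t=\{x_1,\dots,x_t\}$. Let $R_i$ be the set of $v$ for which there is a successful sparse trial from $x_i$ to $v$. A set is \textit{blue} if all its pairs are blue. We write w.h.p.\ for ``with probability tending to $1$ as $n \to \infty$''.

Our probability estimates all use one principle. Suppose that a rule selects some of the trials, deciding on each before its random number is drawn. It might select the trials inside a fixed set, or those made during the $i$th promotion. If several such rules never select the same trial, we can give each rule its own sequence of independent uniform numbers, and use the next term whenever that rule selects a trial. The successes among the first $k$ selected trials are then controlled by a binomial distribution, independently for different rules. For a binomial variable $Y$ of mean at most $\mu$ and any $z \geq \mu$, we use
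$$\mathbb P(Y \geq z) \leq (e\mu/z)^z,$$
along with the usual Chernoff bounds.

\begin{claim}\label{basic}
W.h.p.\ the following hold.
\begin{itemize}
\item[(a)] We have $|R_i| \leq n/4$ and $|R_i \cap R_j| \leq L^2$ for all $i \neq j$. Every vertex is in at most $\Delta=6qD$ dense red edges.
\item[(b)] For every set $S$ of $n$ vertices and every $k$, the $k$th largest number of red neighbours that a vertex has in $S$ is at most $20L^2+6nL/k$.
\item[(c)] Every blue set of $n$ vertices contains at most $3n^2/L$ dense trials.
\end{itemize}
\end{claim}

\begin{proof}
There are at most $N$ sparse trials from $x_i$, and $pN=n/5$. So the bound on $|R_i|$ follows from Chernoff's inequality. For $i<j$, select the sparse trials from $x_j$ to $R_i$. The first $n/4$ of them contain $L^2$ successes with probability at most $e^{-L^2}$, which gives the second bound.

A vertex is in at most $D$ dense trials made on the spot, at most $h$ made during promotions of other vertices, and at most $D$ made during its own promotion. This is at most $3D$ in total, so Chernoff's inequality completes (a).

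For (b), fix $S$ and a set $Z$ of $k$ vertices, and put $z=8kL^2+3(k+n)L$. There are at most $kn$ trials with one end in $Z$ and the other in $S$. At least $z$ of them succeed with probability at most $(ekL^2/z)^z \leq e^{-z}$. There are at most $e^{2(k+n)L}$ choices of $Z$ and $S$, so w.h.p.\ this happens for no $k$, $Z$ and $S$. The numbers of red neighbours in $S$ of the vertices of $Z$ then sum to at most $2z$, and $2z/k \leq 20L^2+6nL/k$.

For (c), a fixed set contains more than $3n^2/L$ dense trials, all of which fail, with probability at most $e^{-3nL}$. There are at most $e^{2nL}$ sets.
\end{proof}

Builder can get blue cliques of linear size for free, since every $R_i$ is blue. The next claim shows that such sets account for nearly all blocked pairs. Given a set $S$ of $n$ vertices, call an index $i$ \textit{large} if $|R_i \cap S| \geq n/L^4$.

\begin{claim}\label{blocked}
Assume the conclusions of Claim \ref{basic}, and let $S$ be a set of $n$ vertices. There are at most $7L^5$ large indices. All but $O(n^2/L^3)$ of the blocked pairs in $S$ lie inside some $R_i$ with $i$ large.
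\end{claim}

\begin{proof}
The first statement follows from (b). For the second, let $uv$ be a blocked pair in $S$, and let $x$ be a common red neighbour at the moment when $uv$ was coloured.

First we count the pairs for which $xu$ or $xv$ is dense. Let $d(x)$ be the number of red edges from $x$ to $S$, and let $d^*(x)$ be the number of dense ones. By (a), we have $d^*(x) \leq \Delta$ and $\sum_x d^*(x) \leq n\Delta$. So by (b), the number of these pairs is at most
$$\sum_x d^*(x)d(x) \leq 20L^2 n\Delta+\Delta \sum_{k=1}^N \frac{6nL}{k}=O(L^4n^{2-\delta}).$$

Now suppose that both edges are sparse. When $uv$ is coloured, neither end has completed its promotion, and one of them, say $v$, has not begun it. Hence $xv$ was coloured during the promotion of $x$. That promotion ended before any promotion of $u$ began, so $xu$ is a sparse trial from $x$ as well. Thus $u,v \in R_i$, where $x=x_i$. By (b), the indices that are not large contribute at most
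$$\sum_{k=1}^h \min\Big\{\frac{n}{L^4},\,20L^2+\frac{6nL}{k}\Big\}^2=O\Big(hL^4+\frac{n^2}{L^3}\Big)=O\Big(\frac{n^2}{L^3}\Big)$$
such pairs.
\end{proof}

Call a set \textit{clean} if it is blue, consists of at most $n$ promoted vertices, and contains at most $n^2/L$ blocked pairs. Subsets of clean sets are clean. The following lemma lets us forget about triangles for the rest of the proof.

\begin{lemma}\label{clean}
W.h.p.\ every blue set of $n$ promoted vertices has a clean subset of size at least $n/3$.
\end{lemma}

\begin{proof}
Assume the conclusions of Claim \ref{basic}, and let $S$ be such a set. Let $S_1$ consist of its first $\lfloor n/2 \rfloor$ vertices in order of promotion, and let $S_2=S \setminus S_1$. Let $Z$ be the set of large indices, and put $J=S_2 \cap \bigcup_{i \in Z} R_i$. By Claim \ref{blocked}, the set $S_2 \setminus J$ is clean. So it suffices to rule out $|J|>n/6$.

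Suppose that $|J|>n/6$. By (a), only $O(L^{12})$ vertices lie in two of the sets $R_i$ with $i \in Z$. So there is $J' \subset J$ of size $s=\lfloor n/7 \rfloor$ in which every $v$ lies in $R_i$ for exactly one $i=i(v) \in Z$. Let $M$ be the set of indices $i \notin Z$ with $x_i \in S_1$.

Each $v \in J'$ has at least $\lfloor n/2 \rfloor -n/4-7L^5$ partners $x_i$ with $i \in M$ and $x_i \notin R_{i(v)}$. This gives $(1-o(1))n^2/28$ pairs. By Claim \ref{blocked} and (c), only $o(n^2)$ of them are blocked or are dense trials. Hence two things have happened.

\begin{itemize}
\item For every $v \in J'$, a sparse trial from $x_{i(v)}$ to $v$ was made and succeeded.
\item At least $n^2/30$ sparse trials to $J'$ were made during the promotions indexed by $M$, and all such trials failed.
\end{itemize}

Fix disjoint $M,Z \subset \{1,\dots,h\}$, a set $J'$ and a function $i:J' \to Z$. The two events concern disjoint selections of trials, so both occur with probability at most $p^s e^{-pn^2/30}$. Summing over all choices with $|M| \leq n$ and $|Z| \leq 7L^5$, we get at most
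$$\Big(\frac{eh}{n}\Big)^n (h+1)^{7L^5} \Big(\frac{eN}{s}\cdot 7L^5 p\Big)^{s} e^{-pn^2/30} \leq \exp\Big(\Big(2\delta-\frac{1}{150C}+o(1)\Big)nL\Big).$$
This tends to $0$ when $\delta<\frac{1}{300C}$.
\end{proof}

To see why marks are needed, imagine that Builder repeatedly joins a vertex to the whole board and passes to its blue neighbourhood. Without marks, we would expect about $Ne^{-pn}$ candidates to survive $n$ such steps, which is plenty. The candidates do form a polynomially small part of the board, though, and Painter will exploit this.

\section{A polynomial lower bound}\label{seclower}

Every blue $K_n$ that Builder completes ends up consisting of promoted vertices. So the lower bound in Theorem \ref{main} reduces to the following lemma.

\begin{lemma}\label{key}
If $\delta$ is small enough in terms of $C$, then there is a marking rule for which w.h.p.\ there is no blue set of $n$ promoted vertices.
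\end{lemma}

The proof has three parts.

\begin{itemize}
\item For any large set of promoted vertices, few vertices have unusually few red edges to it. Painter can afford to mark all of these.
\item At any time, the clean sets are approximately contained in just $n^{O(\delta)}$ sets, each of which spans very few sparse red edges.
\item Linearly many late vertices of a blue $K_n$ must have few red edges to an intersection of such sets, found before those vertices were promoted. They are then all marked, and the dense trials between them cannot all fail.
\end{itemize}

Everything up to the definition of the marking rule holds for an arbitrary marking rule of the kind allowed in Section \ref{secbasic}.

Let $U$ be a set of promoted vertices. Say that $v$ \textit{avoids} $U$ if there are at least $n/20$ sparse trials from $U$ to $v$, and at most $pn/40$ of them succeed. This is settled as soon as all of $U$ has been promoted. Put $\kappa=\frac{1}{1000C}$.

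\begin{claim}\label{avoid}
W.h.p.\ every set of promoted vertices is avoided by at most $n^{2-\kappa}$ vertices.
\end{claim}

\begin{proof}
Fix $M \subset \{1,\dots,h\}$. For each $v$, select the sparse trials to $v$ made during the promotions indexed by $M$. If $v$ avoids $\{x_i : i \in M\}$, then at most $pn/40$ of the first $\lceil n/20 \rceil$ numbers in its sequence are at most $p$. This has probability at most $e^{-pn/160} \leq n^{-1/(800C)}$, independently for different $v$.

The number of avoiding vertices is therefore dominated by a binomial variable of mean $o(n^{2-\kappa})$. It exceeds $n^{2-\kappa}$ with probability at most $\exp(-n^{2-\kappa})$. There are only $2^h$ choices of $M$, and $h=o(n^{2-\kappa})$.
\end{proof}

We also need to know that small structured sets of pairs contain few sparse red edges. An edge $uv$ \textit{lies in} a set $\Pi$ of ordered pairs if $(u,v)$ or $(v,u)$ belongs to $\Pi$.

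\begin{claim}\label{upper}
For all $A,\eta>0$ there is $\zeta=\zeta(A,\eta,C)>0$ such that, for every fixed $k$, w.h.p.\ the following holds. Let $U_1,\dots,U_k$ be disjoint sets of total size at most $An$. Let $\Pi$ be a union of some of the products $U_i \times U_j$, with $|\Pi| \leq \zeta n^2$. Then at most $\eta pn^2$ sparse red edges lie in $\Pi$.
\end{claim}

\begin{proof}
There are at most $(kN+1)^{An}2^{k^2} \leq e^{3AnL}$ choices for $\Pi$. For each of them, the probability of failure is at most $(e\zeta/\eta)^{\eta pn^2}$. Since $pn \geq \frac{L}{5C}$, this is at most $e^{-4AnL}$ when $\zeta$ is small enough.
\end{proof}

Say that a family of subsets of $X_t$ is an \textit{$\eta$-cover of $X_t$} if every clean $S \subset X_t$ satisfies $|S \setminus K| \leq \eta n$ for some member $K$ of the family.

The next lemma is the core of the argument. Covers of this kind are familiar from the container method, which goes back to Kleitman and Winston \cite{KW}. Here we need a family whose size is a small power of $n$. We get it from a maximal collection of blue sets with many new pairs each, in the spirit of the maximal edge-disjoint collections used by Krivelevich \cite{Kriv}.

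\begin{lemma}\label{small}
For every $\eta>0$ there is $A=A(\eta,C)$ such that, if $\delta$ is small enough in terms of $\eta$ and $C$, then w.h.p.\ every $X_t$ has an $\eta$-cover by at most $n^{45\delta}$ sets, each of size at most $An$.
\end{lemma}

\begin{proof}
Let $A$ be large. Put $\omega_0=3n^{2\delta}$ and $\omega_{j+1}=\omega_j^{0.95}$, and let $k$ be the first index with $\omega_k \leq A$. Note that $|X_t| \leq \omega_0 n$. We will shrink $X_t$ in $k$ steps. Consider one value $\omega=\omega_j$ with $j<k$, and set
$$\ell=\ell(\omega)=\max\Big\{\frac{1}{\log \omega},\,\sqrt{\frac{20C\log \omega}{L}}\Big\}, \qquad m=\lfloor \omega^{1.01} \rfloor .$$

We first show that w.h.p., for all $j<k$, the following holds.
\begin{itemize}
\item[($*$)] No set $P$ of at most $\omega n$ vertices has blue subsets $S_1,\dots,S_m$, each of size at most $n$, which together contain at least $m\ell^2n^2$ distinct trials.
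\end{itemize}
There are at most $e^{2\omega nL}$ choices for $P$, and then at most $(e\omega)^n \leq \omega^{2n}$ choices for each $S_i$. A fixed choice violates ($*$) with probability at most $\exp(-pm\ell^2n^2)$. We have $p\ell^2 n \geq 4\log \omega$. Since $\omega>A$ is large, we also have
$$\frac12 pm\ell^2n^2 \geq \frac{mnL}{10C\log^2 \omega} \geq 3\omega nL .$$
So ($*$) fails with probability at most $\exp(2\omega nL-\frac12 pm\ell^2n^2) \leq e^{-nL}$. We can sum this over the $O(\log L)$ values of $j$. From now on, assume ($*$).

Let $P \subset X_t$ have size at most $\omega n$. We will find at most $m$ subsets $P_0,P_1,\dots$ of $P$, each of size at most $\omega^{0.95}n$, such that every clean $S \subset P$ has at most $10\ell n$ vertices outside one of them.

Choose clean sets $S_1,S_2,\dots \subset P$ for as long as possible, so that each contains at least $\ell^2n^2$ trials that lie in none of the earlier ones. By ($*$), fewer than $m$ sets are chosen. Say that $u$ and $v$ are \textit{linked} if some $S_i$ contains both.

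A clean $S \subset P$ contains fewer than $\ell^2n^2$ unlinked trials, by maximality. It contains at most $n^2/L \leq \ell^2n^2$ blocked pairs. Allowing for the diagonal, we get that
\begin{equation}\label{unlinked}
S \times S \text{ contains at most } 5\ell^2n^2 \text{ unlinked ordered pairs.}
\end{equation}

Let $P_0$ be the set of vertices that lie in more than $\omega^{0.1}$ of the sets $S_i$. Then $|P_0| \leq \omega^{0.91}n$. For each chosen $S_i$, put
$$P_i=P_0 \cup \{w \in P: w \text{ is linked to at least } 2\ell n\omega^{-0.1} \text{ vertices of } S_i \setminus P_0\}.$$
A vertex outside $P_0$ is linked to at most $\omega^{0.1}n$ vertices. By double counting,
$$|P_i| \leq \omega^{0.91}n+\frac{\omega^{0.2}n}{2\ell} \leq \omega^{0.95}n.$$

Now take a clean $S \subset P$, and put $S'=S \setminus P_0$. If $|S'| \leq 10\ell n$, then $P_0$ works. Otherwise, let $S^*$ be the set of vertices of $S'$ that are linked to all but at most $\ell n$ vertices of $S'$. By \eqref{unlinked}, we have $|S' \setminus S^*| \leq 5\ell n$, and so $|S^*| \geq 5\ell n$.

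Any $a \in S^*$ is linked to at least $4\ell n$ vertices of $S^*$, and lies in at most $\omega^{0.1}$ of the sets $S_i$. So for some $i$, the set $T=S_i \cap S^*$ has size at least $4\ell n\omega^{-0.1}$. At most $|T|\ell n$ pairs of $T \times S'$ are unlinked. Hence all but at most $2\ell n$ vertices of $S'$ are linked to at least half of $T$. These vertices lie in $P_i$, so $P_i$ works.

Finally, apply this step to $X_t$ with $\omega_0$, then to each resulting set with $\omega_1$, and so on. We end with sets of size at most $An$. Their number is at most $\prod_j \omega_j^{1.01} \leq \omega_0^{20.2} \leq n^{45\delta}$. The numbers $\log \omega_j$ form a geometric progression with ratio $0.95$, and $\log \omega_0 \leq 3\delta L$. So the total number of vertices that a clean set loses is at most
$$10n\sum_{j<k} \ell(\omega_j) \leq \Big(\frac{200}{\log A}+400\sqrt{60C\delta}\Big)n .$$
This is at most $\eta n$ when $A$ is large and $\delta$ is small.
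\end{proof}

Once the covering sets have linear size, a bounded number of further choices makes them almost free of sparse red edges.

\begin{lemma}\label{sparse}
Let $\eta>0$. If $\delta$ is small enough in terms of $\eta$ and $C$, then w.h.p.\ every $X_t$ has a $2\eta$-cover by at most $n^{46\delta}$ sets, each spanning at most $\eta pn^2$ sparse red edges.
\end{lemma}

\begin{proof}
Take $A$ and an $\eta$-cover from Lemma \ref{small}. Take $\zeta=\zeta(A,\eta,C)$ from Claim \ref{upper}, and put $\sigma=\eta/A$.

Let $P$ be a member of the cover. Choose clean sets $S_1,S_2,\dots \subset P$ for as long as possible, so that each adds at least $\sigma^2\zeta n^2$ new ordered pairs to $F=\bigcup_i S_i \times S_i$. At most $A^2/(\sigma^2\zeta)$ sets are chosen. So their Venn diagram splits $P$ into a bounded number of cells. The product of any two cells is either contained in $F$ or disjoint from it.

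Given a clean $S \subset P$, let $K$ be the union of the cells $U$ with $|S \cap U| \geq \sigma|U|$. Then $|S \setminus K| \leq \sigma|P| \leq \eta n$. By maximality,
$$|(K \times K) \setminus F| \leq \sigma^{-2}\,|(S \times S) \setminus F| \leq \zeta n^2 .$$
No red edge lies in $F$. So by Claim \ref{upper}, the set $K$ spans at most $\eta pn^2$ sparse red edges.

Each $P$ gives only a bounded number of possible sets $K$. Together, these sets form the required cover.
\end{proof}

We can now state the marking rule. The constants are chosen in the following order:
$$\eta_0=\frac{1}{1000}, \quad A_0=A(\eta_0,C), \quad \zeta_0=\zeta(A_0+1,\eta_0,C), \quad B=\Big\lceil \frac{A_0}{\zeta_0} \Big\rceil, \quad \eta_1=\frac{\eta_0}{B}.$$
Then $\delta$ is chosen small enough for Section \ref{secbasic} and Claim \ref{avoid}, for Lemma \ref{small} with $\eta_0$, and for Lemma \ref{sparse} with $\eta_1$. We also require that $(50B+1)\delta \leq \kappa$.

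Call $t$ a \textit{checkpoint} if it is a positive multiple of $\lfloor n^{1-\delta} \rfloor$. Painter keeps a list of sets, initially empty. Just after the $t$th promotion, for each checkpoint $t$, she does the following.

\begin{itemize}
\item She adds to the list the members of a cover of $X_t$ as in Lemma \ref{small} with $\eta=\eta_0$, and of a cover as in Lemma \ref{sparse} with $\eta=\eta_1$. In each case she takes the first such cover in some fixed order, and adds nothing if there is none.
\item She considers every intersection $U$ of $B$ listed sets, with repetitions allowed. If at most $n^{2-\kappa}$ vertices avoid $U$, she marks all of them.
\end{itemize}

All pairs meeting $X_t$ have been coloured by then, so this rule depends only on the past. There are at most $4n^{3\delta}$ checkpoints, so the list never has more than $n^{50\delta}$ members. Hence at most $n^{50B\delta+2-\kappa} \leq D$ vertices are ever marked. The rule is therefore allowed, and all the results above apply to it.

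\begin{proof}[Proof of Lemma \ref{key}]
Assume the conclusions of Claims \ref{basic}, \ref{avoid} and \ref{upper} and of Lemmas \ref{clean}, \ref{small} and \ref{sparse}, with the constants just chosen. Suppose that there is a blue set of $n$ promoted vertices, and let $S$ be a clean subset of it with $|S| \geq n/3$. By cleanness and Claim \ref{basic}(c),
\begin{equation}\label{mostly}
\text{all but at most } 4n^2/L \text{ pairs in } S \text{ are sparse trials.}
\end{equation}

Consecutive checkpoints differ by $o(n)$, and $\frac16+\frac17<\frac13$. So there are checkpoints $t_0<\dots<t_B$ such that the sets
$$I=S \cap X_{t_0}, \qquad J_j=S \cap (X_{t_j} \setminus X_{t_{j-1}}) \quad (1 \leq j \leq B)$$
have sizes $|I|=n/6+o(n)$ and $|J_j|=n/(7B)+o(n)$.

At checkpoint $t_0$, Painter lists a set $K_0$ with $|K_0| \leq A_0n$ and $|I \setminus K_0| \leq \eta_0n$. At checkpoint $t_j$, for $j \geq 1$, she lists a set $K_j$ which spans at most $\eta_1pn^2$ sparse red edges and satisfies $|(I \cup J_j) \setminus K_j| \leq 2\eta_1n$. Put
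$$U_j=K_0 \cap \dots \cap K_j, \qquad J_j'=J_j \cap K_j.$$
Then $|I \setminus U_B| \leq 3\eta_0 n$ and $\sum_j |J_j \setminus J_j'| \leq 2\eta_0 n$, so
$$|I \cap U_B| \geq n/7, \qquad \sum_{j=1}^B |J_j'| \geq 0.14n .$$

We will show that many vertices of the sets $J_j'$ avoid the corresponding set $U_{j-1}$. Consider
$$\Pi=\bigcup_{j=1}^B (U_{j-1} \setminus U_j) \times J_j .$$
The $2B$ sets appearing here are disjoint and have total size at most $(A_0+1)n$. Also $|\Pi| \leq A_0n \cdot n/B \leq \zeta_0n^2$. By Claim \ref{upper}, at most $\eta_0pn^2$ sparse red edges lie in $\Pi$.

Every edge between $U_{j-1}$ and $J_j'$ lies in $\Pi$ or inside $K_j$. Summed over all $j$, the number of sparse red edges between $U_{j-1}$ and $J_j'$ is therefore at most
$$\eta_0pn^2+B\eta_1pn^2=2\eta_0pn^2.$$
So at most $80\eta_0n=0.08n$ vertices of $\bigcup_j J_j'$ have more than $pn/40$ successful sparse trials from their set $U_{j-1}$.

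On the other hand, each $U_{j-1}$ contains $I \cap U_B$, and $I$ is promoted before every $J_j$. By \eqref{mostly}, only $o(n)$ vertices of $\bigcup_j J_j'$ receive fewer than $n/20$ sparse trials from $I \cap U_B$. Hence at least $n/20$ vertices of $\bigcup_j J_j'$ avoid their set $U_{j-1}$. For some $j$, there is thus a set $W \subset J_j$ of size at least $n/(20B)$, all of whose vertices avoid $U_{j-1}$.

The set $U_{j-1}$ is an intersection of at most $B$ sets listed by checkpoint $t_{j-1}$. By Claim \ref{avoid}, every vertex of $W$ has been marked by the end of that checkpoint, which is before any of them is promoted. So no pair in $W$ is a sparse trial. By \eqref{mostly}, we get $\binom{|W|}{2} \leq 4n^2/L$, which is false for large $n$.
\end{proof}

Painter therefore survives $\lfloor n^{3+\delta} \rfloor$ rounds with positive probability against each strategy of Builder. This completes the proof of the lower bound in Theorem \ref{main}.

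\section{Upper bound}\label{secupper}

Builder's strategy is to find a set of vertices whose red graph is no denser than $n/N$ or so, and then apply the following theorem.

\begin{thm}[Shearer \cite{Shearer}]\label{shearer}
A triangle-free graph with $k$ vertices and average degree at most $d$, where $d>1$, has an independent set of size at least
$$k\,\frac{d\log d-d+1}{(d-1)^2}.$$
\end{thm}

Fix $C>1$ and $0<\varepsilon<1-1/C$. Builder uses only $N=\lfloor Cn^2/\log n \rfloor$ vertices. Put $k=\lceil n^{1+1/C+\varepsilon} \rceil$, so that $k=o(N)$.

Builder chooses vertices $y_1,\dots,y_k$ in turn. He takes $y_i$ to be an unchosen vertex with the fewest red edges to $y_1,\dots,y_{i-1}$, and draws all the missing edges at $y_i$. If some $y_i$ receives $n$ red neighbours, he draws all the edges among $n$ of them, and gets a red triangle or a blue $K_n$.

Suppose that this never happens and that no red triangle appears. By averaging, $y_i$ has at most $(i-1)n/(N-k)$ red edges to earlier chosen vertices. So the red graph on $\{y_1,\dots,y_k\}$ has average degree at most
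$$d=\frac{kn}{N-k},$$
and $d \geq n^{1/C+\varepsilon}$ for large $n$. By Theorem \ref{shearer}, this graph has an independent set of size at least
$$(1-o(1))\frac{k\log d}{d} \geq (1-o(1))\frac{N}{n}\Big(\frac1C+\varepsilon\Big)\log n=(1+C\varepsilon-o(1))n>n.$$
All edges among the $y_i$ have been drawn, so this set is a blue clique.

In either case Builder wins within $kN+\binom n2 \leq n^{3+1/C+\varepsilon}$ rounds, for large $n$. Since $\varepsilon$ was arbitrary, the upper bound in Theorem \ref{main} follows.

\section{Conclusion}\label{secconc}

Theorem \ref{main} identifies the boards on which Builder loses a polynomial factor, but it does not determine that factor. Our value of $\delta(C)$ is very small, mainly because the constant $B$ is large. We expect the true exponent for $N=\lfloor Cn^2/\log n \rfloor$ to be $3+\frac{1}{2C}$. The reason, which is only heuristic, is that a random graph with $n^{1+\tau}$ vertices and density $n/N$ has independence number about $2\tau Cn$. This is twice what Theorem \ref{shearer} guarantees. A natural first step would be to prove the lower bound with $\delta$ of order $1/C$.

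We have not proved the conjecture of Conlon, Fox, Grinshpun and He for $m \geq 4$, and in particular not in the diagonal case. For triangles, Painter can leave the red neighbourhood of a promoted vertex entirely blue. For larger $m$, she would have to colour each such neighbourhood almost as well as an extremal colouring for $r(m-1,n)$, and keep these colourings compatible where they overlap. The case $m=4$ looks the most approachable.

\end{document}
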